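\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\tZ}{\widetilde Z}

\title{Twistor Lines and the Scalar Curvature of\\ Self-Dual Connected Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kalafat proved that the Donaldson--Friedman connected sum of two self-dual
4-manifolds of positive scalar curvature is conformal to a manifold of positive
scalar curvature when the gluing parameter is small. We give a short proof of
this theorem.

First the conformal structures are shown to extend, without degenerating, to a
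logarithmic tangent bundle over the space of twistor lines. Then an explicit
metric is chosen on the singular fiber, and positivity passes to the nearby
fibers by continuity.
\end{abstract}

\section{Introduction}

Let $(M,g)$ be an oriented Riemannian 4-manifold. The Hodge star splits its
Weyl curvature into two parts $W_\pm$, and $g$ is {\em self-dual} when $W_-=0$.
The conformal class of such a metric is encoded in a complex 3-manifold $Z$,
the {\em twistor space} \cite{penrose,ahs}. The points of $M$ correspond to
rational curves in $Z$, the {\em real twistor lines}, and the null vectors of
the complexified metric correspond to the normal vector fields along these
curves that have a zero.

Donaldson and Friedman \cite{DF} used this correspondence to form connected
sums. They blow up a twistor line in each of two twistor spaces and glue the
results to obtain a singular space $Z_0$. Under a cohomological hypothesis,
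they deform $Z_0$ to twistor spaces $Z_t$ of self-dual conformal classes
$[g_t]$ on $M_1\#M_2$. Our subject is the following result on these classes.

\medskip\noindent
{\bf Theorem \ref{pos}} (Kalafat \cite{kalafat}). {\em Let $(M_i,g_i)$,
$i=1,2$, be compact self-dual 4-manifolds of positive scalar curvature whose
twistor spaces satisfy $H^2(Z_i,\cO(TZ_i))=0$. Then, for any standard
deformation of $Z_0$ and all sufficiently small $t>0$, the Donaldson--Friedman
class $[g_t]$ on $M_1\#M_2$ contains a metric of positive scalar curvature.}
\medskip

The only earlier proof we know is that of \cite{kalafat}, which adapts a method
of LeBrun \cite{lebrun}. It derives a vanishing theorem on the total space of
the deformation from Hitchin's vanishing theorem and the Leray spectral
sequence, and uses it to build a Serre--Horrocks bundle. The Penrose transform
and a theorem of Atiyah \cite{atiyah} relate this bundle to the Green's
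function of the Yamabe operator, whose sign determines that of the scalar
curvature.

We use none of these tools, and we solve no differential equation. The real
twistor lines of all the $Z_t$ lie in one 5-manifold, on which the parameter
$t$ has the local form $xy$ near its critical points. The main step is the
following.

\medskip\noindent
{\bf Theorem \ref{ext}} (Extension Theorem, in brief). {\em In coordinates
$(x,y,\theta_1,\theta_2,\theta_3)$ with $t=xy$, the classes $[g_t]$ are
represented in the frame
$x\partial_x-y\partial_y,\partial_{\theta_1},\partial_{\theta_2},\partial_{\theta_3}$
by a matrix that is smooth and positive definite across $x=y=0$.}
\medskip

It follows from Hartogs' theorem and the Jacobian of a blow-up. It makes the
scalar curvature a continuous function on the 5-manifold, so that positivity
has to be checked only at $t=0$.

Several ideas are borrowed. The description of the limiting twistor lines in
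\S\ref{lines} goes back to \cite{DF}; we prove what we need of it. That
connected sums preserve positive scalar curvature is due to Gromov--Lawson
\cite{gl} and Schoen--Yau \cite{sy}. Kobayashi \cite{kobayashi} and Joyce
\cite{joyce} gave conformal versions, and our Lemma \ref{end} is an elementary
form of the familiar opening of a point into a cylinder. Those results concern
classes made by cutting and pasting, and applying them to $[g_t]$ would require
control of $[g_t]$ along the whole neck. Cylindrical necks are also the setting
of the analytic gluing theorems of Floer \cite{floer} and Kovalev--Singer
\cite{ks}. The device of viewing a lengthening neck as one nondegenerate metric
on a modified tangent bundle comes from Mazzeo and Melrose \cite{mm}; see
\cite{mz} for the model $xy=t$ in the case of Riemann surfaces. Altavilla and
Corr\^ea \cite{ac} have recently used the logarithmic structure of $Z_0$ to
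study the topology of the neck.

In \S\ref{construction} we state the results that we quote. The space of
twistor lines is described in \S\ref{lines}, the Extension Theorem is proved in
\S\ref{extension}, and the sign is determined in \S\ref{sign}.

\section{Twistor Spaces and the Donaldson--Friedman Family}\label{construction}

Let $(M_i,g_i)$, $i=1,2$, be compact connected self-dual 4-manifolds with
twistor spaces $Z_i$, and write $P_q$ for the real twistor line over a point
$q$. Fix $p_i\in M_i$, put $C_i=P_{p_i}$, and let $\pi_i:\tZ_i\to Z_i$ be the
blow-up along $C_i$. Since $N_{C_i/Z_i}\cong\cO(1)^{\oplus2}$, the exceptional
divisor is $C_i\times\PP_1$ and has normal bundle $\cO(1,-1)$. Identify the two
exceptional divisors by an isomorphism that exchanges the factors and respects
the real structures. This gives a space
$$Z_0=\tZ_1\cup_Q\tZ_2,\qquad Q\cong\PP_1\times\PP_1,$$
with a free antiholomorphic involution $\sigma_0$.

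\begin{defn}[\cite{DF,lebrun}]
A {\em standard deformation} of $Z_0$ consists of a complex 4-manifold $\cZ$, a
proper flat holomorphic map $\omega:\cZ\to\cU$ to a neighborhood of $0\in\C$
with $\omega^{-1}(0)=Z_0$, and an antiholomorphic involution $\sigma$ of $\cZ$
that extends $\sigma_0$ and covers complex conjugation. The map $\omega$ is
required to be a submersion off $Q$, and to equal $z_1z_2$ in suitable
coordinates $(z_1,\dots,z_4)$ near each point of $Q$.
\end{defn}

We write $Z_t=\omega^{-1}(t)$, and shrink $\cU$ so that $\sigma$ has no fixed
points. Objects preserved by the involution are called {\em real}.

\begin{thm}[Donaldson--Friedman \cite{DF}]\label{df}
If $H^2(Z_i,\cO(TZ_i))=0$ for $i=1,2$, then $Z_0$ has a standard deformation.
In any standard deformation, and for small $t>0$, $(Z_t,\sigma)$ is the twistor
space of a self-dual conformal class $[g_t]$ on $M_1\#M_2$. Its real twistor
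lines are obtained by deforming real curves in $Z_0$; in particular each $P_q$
with $q\in M_i-\{p_i\}$ is the limit as $t\to0$ of a family of real twistor
lines of the $Z_t$.
\end{thm}

The last sentence specifies which curves define $[g_t]$. We also use three
standard facts.

\begin{description}
\item[Kodaira's theorem \cite{kodaira}.]
The smooth rational curves $C$ in a complex manifold $Y$ with
$H^1(C,N_{C/Y})=0$ form a complex manifold $\cD(Y)$, with
$T_C\cD(Y)=H^0(C,N_{C/Y})$. Every holomorphic family of such curves is induced
by a holomorphic map to $\cD(Y)$. This manifold is an open subset of the Douady
space \cite{douady}, and so is Hausdorff.

\item[Rigidity.]
A holomorphic vector bundle on $B\times\PP_1$ whose restriction to
$\{m\}\times\PP_1$ is $\cO(k)^{\oplus n}$ becomes isomorphic to the pull-back
of $\cO(k)^{\oplus n}$ when the manifold $B$ is shrunk about $m$. Indeed, after
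twisting by $\cO(-k)$, a frame on $\{m\}\times\PP_1$ extends because
$H^1(\PP_1,\cO)=0$.

\item[The Penrose construction \cite{penrose,ahs}.]
Let $\dim Y=3$ and $N_{C/Y}\cong\cO(1)^{\oplus2}$. A vector in $T_C\cD(Y)$ is
a pair of linear forms, that is, a $2\times2$ matrix. It vanishes somewhere on
$C$ exactly when its determinant is zero, and such vectors form the {\em null
cone}. If $C$ is real for a free antiholomorphic involution of $Y$, this is the
null cone of a positive definite conformal structure on the real tangent space.
If $Y$ is the twistor space of $(M,g)$, then $q\mapsto P_q$ identifies $M$ with
an open subset of the real locus of $\cD(Y)$, and this conformal structure with
$[g]$.
\end{description}

\section{The Space of Twistor Lines}\label{lines}

Fix a standard deformation. Let $\cD=\cD(\cZ)$, and let $X\subset\cD$ be the
manifold of real curves. As $\omega$ is constant on each curve, it induces a
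holomorphic function $\tau:\cD\to\cU$, which is real on $X$.

Call a smooth rational curve $C\subset\cZ$ {\em regular} if it misses $Q$ and
has normal bundle $\cO(1)^{\oplus2}$ in its fiber of $\omega$. The sequence
$0\to\cO(1)^{\oplus2}\to N_{C/\cZ}\to\cO\to0$ then shows that $C\in\cD$, that
$\tau$ is a submersion at $C$, and that $\ker d\tau=H^0(\cO(1)^{\oplus2})$. By
rigidity the regular curves form an open set, on which the null cones vary
holomorphically. So over the real regular curves the bundle
$\ker d\tau\subset TX$ has a smooth conformal structure. We call the metrics
representing it {\em compatible}.

We also need the smooth curves $C\subset Q$ of bidegree $(1,1)$. Since
$N_{Q/\cZ}=\cO(1,-1)\oplus\cO(-1,1)$, such a curve has
\begin{equation}\label{normal}
0\to\cO(2)\to N_{C/\cZ}\to\cO\oplus\cO\to0,
\end{equation}
where the two trivial summands are $\cO(\tZ_2)|_C$ and $\cO(\tZ_1)|_C$. Hence
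$C\in\cD$, and $\cD$ has dimension 5 at $C$.

The lines $P_q$ are regular for $q\ne p_1,p_2$, and they identify
$$M^\circ=(M_1-\{p_1\})\sqcup(M_2-\{p_2\})$$
with an open subset of $X\cap\tau^{-1}(0)$. Let $X_0$ be the closure of
$M^\circ$ in $X$.

\begin{lem}[Limiting Lines]\label{compact}
The set $X_0$ is compact, and every point of $X_0-M^\circ$ is a curve of
bidegree $(1,1)$ in $Q$.
\end{lem}

\begin{proof}
Take coordinates on $M_i$, centered at $p_i$, that extend to holomorphic
coordinates on $\cD(Z_i)$. Write $q=\rho v$ with $\rho\ge0$ and $v\in S^3$. The
real vector $v$ is not null, so it is a section $v(z)$ of $N_{C_i/Z_i}$ without
zeros. In local coordinates $(z,w)\in\C\times\C^2$ with $C_i=\{w=0\}$, the line
$P_q$ is a graph
$$w=\rho\,\bigl(v(z)+O(\rho)\bigr),$$
where the bracket is holomorphic in $(\rho,v,z)$. Its lift to $\tZ_i$ has
$[w]=[v(z)+O(\rho)]$, so the family of lifts extends holomorphically to
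$\rho=0$. The added curve is the graph of $z\mapsto[v(z)]$ in
$Q=C_i\times\PP_1$. It has bidegree $(1,1)$, as $v$ is a pair of linear forms
with no common zero. Thus $X_0$ is a continuous image of the compact space
obtained from $M_1\sqcup M_2$ by replacing each $p_i$ with its sphere of
directions.
\end{proof}

Let $C\in X_0-M^\circ$. From now on $B$ is a $\sigma$-invariant neighborhood of
$C$ in $\cD$, which we shrink as needed, and $F:B\times\PP_1\to\cZ$ is a
holomorphic parametrization of the curves in $B$.

\begin{lem}[Local Coordinates]\label{coords}
There are holomorphic coordinates $(x,y,\theta_1,\theta_2,\theta_3)$ on $B$,
centered at $C$, in which $\sigma$ is complex conjugation and the following
hold.
\begin{enumerate}
\item[(a)] $\tau=xy$, and as divisors $F^*\tZ_1=\{y=0\}$ and
$F^*\tZ_2=\{x=0\}$.
\item[(b)] The map $\pi_1$ takes the real curve $(x,0,\theta)$ onto the twistor
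line over $\exp_{p_1}\bigl(x\,v(x,\theta)\bigr)$, where $v$ is a smooth,
nowhere zero function with values in $T_{p_1}M_1$. The corresponding statement
holds for $\pi_2$ and the real curves $(0,y,\theta)$.
\end{enumerate}
Consequently $X_0$ is open in $X\cap\tau^{-1}(0)$.
\end{lem}

\begin{proof}
(a) By rigidity, $F^*\cO(\tZ_2)$ and $F^*\cO(\tZ_1)$ are trivial. Their
canonical sections are therefore holomorphic functions $x$ and $y$ on
$B\times\PP_1$, and hence on $B$. At $C$, the differential $(dx,dy)$ is the map
$H^0(N_{C/\cZ})\to H^0(\cO\oplus\cO)$ given by (\ref{normal}), which is onto.
The divisor of $\omega$ is $\tZ_1+\tZ_2$, so $\tau$ is a unit times $xy$.

Put $f^*=\overline{f\circ\sigma}$ for functions on $B$. Since $\sigma$
preserves $\tZ_2$, the function $x^*$ is a unit times $x$. Hence so is one of
$x+x^*$ and $\sqrt{-1}\,(x-x^*)$. Replace $x$ by it and $y$ by $\tau/x$. Now
$x^*=x$ and $y^*=y$, and we complete these to coordinates with
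$\theta_j^*=\theta_j$.

(b) The curves with $y=0$ lie in $\tZ_1$. The map $\pi_1$ takes $C$
isomorphically to $C_1$, so it embeds the nearby curves and defines a
holomorphic map $b(x,\theta)$ to $\cD(Z_1)$. Real points go to $M_1$. The curves
with $x=y=0$ lie in $Q$, so $b(0,\theta)=p_1$. Along these curves
$\partial_xF$ is transverse to $Q$ in $\tZ_1$, by (a). As $d\pi_1$ embeds
$N_{Q/\tZ_1}$ in $\pi_1^*N_{C_1/Z_1}$, we get $\partial_xb(0,\theta)\neq0$.
This proves (b).

Finally, by (b) a real curve on which exactly one of $x,y$ vanishes belongs to
$M^\circ$. The real curves with $x=y=0$ are limits of these. So
$B\cap X\cap\tau^{-1}(0)\subset X_0$.
\end{proof}

\section{Extension Theorem}\label{extension}

Near $X_0$, the holomorphic vector fields on $\cD$ that annihilate $\tau$ form
a locally free sheaf of rank 4. Where $\tau$ is a submersion it is
$\ker d\tau$, and on $B$ it has the basis
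$$e_0=x\partial_x-y\partial_y,\qquad e_j=\partial_{\theta_j}\quad(j=1,2,3).$$
The real vectors of the associated bundle form a smooth real vector bundle $V$
over a neighborhood of $X_0$ in $X$, with frame $e_0,\dots,e_3$ over $B\cap X$.
Write $\Sigma=\{x=y=0\}\subset B$.

\begin{thm}[Extension Theorem]\label{ext}
If $B$ is small enough, every curve in $B-\Sigma$ is regular. The compatible
metric $h$ over $(B-\Sigma)\cap X$ normalized by $h(e_0,e_0)=1$ extends to a
smooth positive definite metric on $V$ over $B\cap X$.
\end{thm}

\begin{proof}
We extend the normal bundles of the curves across $\Sigma$, and then apply the
Penrose construction to the extension.
\begin{enumerate}
\item {\bf The logarithmic normal bundle.}
The holomorphic vector fields on $\cZ$ that annihilate $\omega$ are the
sections of a rank 3 bundle $\Theta$. Off $Q$ it is the tangent bundle of the
fibers, and where $\omega=z_1z_2$ it has the frame
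\begin{equation}\label{frame}
z_1\partial_1-z_2\partial_2,\quad\partial_3,\quad\partial_4 .
\end{equation}
Let $\xi$ be a local holomorphic vector field on $B\times\PP_1$ that
annihilates $\omega\circ F=xy$. Then $dF(\xi)$ is a section of $F^*\Theta$ away
from $F^{-1}(Q)=\Sigma\times\PP_1$. This set has codimension two, so the
section extends across it by Hartogs' theorem. In particular we obtain a map
$T\PP_1\to F^*\Theta$. It is injective at every point, because its composite
with $F^*\Theta\to F^*T\cZ$ is. Therefore
$$\cN=F^*\Theta/T\PP_1$$
is a rank 2 bundle on $B\times\PP_1$. On a curve in $B-\Sigma$ it is the normal
bundle of that curve in its fiber of $\omega$.

\item {\bf Its splitting type.}
Consider the composite
$$\phi:\Theta|_{\tZ_1}\longrightarrow T\tZ_1
\stackrel{d\pi_1}{\longrightarrow}\pi_1^*TZ_1 .$$
With $\tZ_1=\{z_2=0\}$, the first arrow sends (\ref{frame}) to
$z_1\partial_1,\partial_3,\partial_4$. So its determinant has a simple zero
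along $Q$, and its image there is $TQ$. The blow-up $\pi_1$ has the local form
$(z,a,w)\mapsto(z,a,aw)$. So $\det d\pi_1$ also has a simple zero along $Q$,
and $d\pi_1(TQ)=TC_1$. Thus $\det\phi$ has divisor $2Q$, and along $Q$ the
image of $\phi$ is $TC_1$.

Pull $\phi$ back to $\{y=0\}\times\PP_1$, where $Q$ becomes the divisor
$\{x=0\}$. Both its source and its target contain $T\PP_1$ as a subbundle, and
$\phi$ is the identity on it. We get a map of rank 2 bundles
$$\bar\phi:\cN|_{y=0}\longrightarrow(\pi_1\circ F)^*TZ_1/T\PP_1$$
that is zero along $x=0$ and has determinant $x^2$ times a unit. It follows
that $x^{-1}\bar\phi$ is a holomorphic isomorphism. On the curve $C$ it gives
$\cN|_C\cong N_{C_1/Z_1}\cong\cO(1)^{\oplus2}$. By rigidity,
$\cN\cong\cO(1)^{\oplus2}$ on all of $B\times\PP_1$. In particular the curves
in $B-\Sigma$ are regular.

\item {\bf The quadratic form.}
By Step 1, each $dF(e_a)$ defines a section of $\cN$. By Step 2, we can regard
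it as a holomorphic map $\nu_a$ from $B$ to the 4-dimensional space
$H^0(\cO(1)^{\oplus2})$ of $2\times2$ matrices. Off $\Sigma$ the $e_a$ are a
basis of $\ker d\tau$, so the $\nu_a$ are a basis by Kodaira's theorem. The
zeros of the holomorphic function $\nu_0\wedge\nu_1\wedge\nu_2\wedge\nu_3$ thus
lie in a set of codimension two, and so there are none. Consequently
$$k\Bigl(\sum_a\xi_ae_a\Bigr)=\det\Bigl(\sum_a\xi_a\nu_a\Bigr)$$
is a holomorphic quadratic form, nondegenerate at every point of $B$. Off
$\Sigma$ it defines the null cone.

\item {\bf Reality.}
At real points off $\Sigma$, the form $k$ is a complex multiple of a positive
definite real form. Passing to the limit, at real points of $\Sigma$ it is a
complex multiple of a positive semidefinite one, which must be definite because
$k$ is nondegenerate. So $k(e_0)$ has no zero on $B\cap X$, and $h=k/k(e_0)$ is
the required extension. \qedhere
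\end{enumerate}
\end{proof}

\section{Positivity of the Scalar Curvature}\label{sign}

We first choose the metrics at $t=0$. This is the only place where the
curvature hypothesis is used.

\begin{lem}[Cylindrical End]\label{end}
Let $(M,g)$ be a compact Riemannian 4-manifold with scalar curvature $s>0$, and
let $r$ be the distance from a point $p$. There is a metric $\hat g$ on
$M-\{p\}$, conformal to $g$ and equal to $(r^{-2}+A)g$ near $p$ for a constant
$A>0$, whose scalar curvature has a positive lower bound.
\end{lem}

\begin{proof}
Let $f$ be a smooth positive function on $M-\{p\}$ equal to $r^{-2}$ near $p$.
Put $\varphi=f+A$ and $\hat g=\varphi g$. With $\Delta=d^*d$, the metric $u^2g$
has scalar curvature $u^{-3}(6\Delta u+su)$. Taking $u=\sqrt\varphi$ gives
\begin{equation}\label{scal}
\varphi^3\hat s=\tfrac32|df|^2+3\varphi\,\Delta f+s\varphi^2
\ \ge\ \tfrac32|df|^2-\frac{9(\Delta f)^2}{4s}.
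\end{equation}
Near $p$ we have $|df|^2=4r^{-6}$ and, in normal coordinates,
$$\Delta f=2r^{-3}\,\partial_r\log\sqrt{\det g}=O(r^{-2}).$$
So the right side of (\ref{scal}) is $6r^{-6}+O(r^{-4})$, which is positive on
a punctured ball independent of $A$. Outside this ball $\Delta f$ is bounded,
so $3\Delta f+s\varphi>0$ once $A$ is large. For such an $A$ we have $\hat s>0$
everywhere. The equality in (\ref{scal}) also shows that $\hat s\to6$ as
$r\to0$, so $\inf\hat s>0$.
\end{proof}

\begin{thm}[Kalafat \cite{kalafat}]\label{pos}
Let $(M_i,g_i)$, $i=1,2$, be compact self-dual 4-manifolds of positive scalar
curvature whose twistor spaces satisfy $H^2(Z_i,\cO(TZ_i))=0$. Then, for any
standard deformation of $Z_0$ and all sufficiently small $t>0$, the
Donaldson--Friedman class $[g_t]$ on $M_1\#M_2$ contains a metric of positive
scalar curvature.
\end{thm}

\begin{proof}
Applying Lemma \ref{end} to both summands gives a compatible metric $\hat g$ on
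$M^\circ$ with scalar curvature at least $c>0$.
\begin{enumerate}
\item {\bf Extending the metric.}
We claim that, over a neighborhood of $X_0$, the bundle $V$ has a smooth metric
$G$ that is compatible at the regular curves and equals $\hat g$ over
$M^\circ$. Both conditions are preserved by convex combinations, so by a
partition of unity it suffices to find $G$ locally. Near a point of $M^\circ$,
take any compatible metric and rescale it, extending the conformal factor from
the smooth hypersurface $\tau=0$.

Near a point of $X_0-M^\circ$, use the metric $h$ of Theorem \ref{ext}. On the
branch $y=0$, $x\neq0$ we have $\hat g=f_1h$, where
$f_1(x,\theta)=\hat g(e_0,e_0)$. By Lemma \ref{coords}(b), the point
$(x,0,\theta)$ has normal coordinates $xv$ in $M_1$. So $r^2=x^2\|v\|^2$, where
$\|\cdot\|$ is the norm of $T_{p_1}M_1$, and $e_0=x\partial_x$ is the vector
$x(v+x\partial_xv)$ at that point. Hence
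$$f_1=\bigl(\|v\|^{-2}+Ax^2\bigr)\,\bigl|v+x\,\partial_xv\bigr|^2_{g_1(xv)} .$$
This extends smoothly across $x=0$, with $f_1(0,\theta)=1$. In the same way
$\hat g=f_2h$ on the other branch, where $f_2(y,\theta)$ is smooth and
$f_2(0,\theta)=1$. The metric
$$G=f_1(x,\theta)\,f_2(y,\theta)\,h$$
therefore equals $\hat g$ on both branches, which proves the claim.

\item {\bf Continuity of the scalar curvature.}
At the regular curves, $G$ is a Riemannian metric on each level set of $\tau$.
Let $s_G$ be the scalar curvature of these level sets. In a chart $B$, the
fields $e_0,\dots,e_3$ commute, and off $\Sigma$ they frame the tangent spaces
of the level sets. So they are locally coordinate vector fields on each level
set. The coordinate formula for scalar curvature then expresses $s_G$ as a
universal polynomial in the functions
$$G_{ab}=G(e_a,e_b),\qquad G^{ab},\qquad e_cG_{ab},\qquad e_ce_dG_{ab},$$
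where $(G^{ab})$ is the inverse matrix. All of them are smooth on $B\cap X$.
Thus $s_G$ extends continuously to a neighborhood of $X_0$. It is at least $c$
on $M^\circ$, and hence on $X_0$.

\item {\bf Conclusion.}
By Lemmas \ref{compact} and \ref{coords}, $X_0$ is compact and is open in
$X\cap\tau^{-1}(0)$. So it has an open neighborhood $W\subset X$ with compact
closure such that $G$ is defined on $W$, $s_G>0$ on $W$, and
$\overline W\cap\tau^{-1}(0)=X_0$. In particular $|\tau|$ has a positive lower
bound on $\partial W$.

The real twistor lines of $Z_t$ form a connected open subset
$X_t\cong M_1\#M_2$ of $X\cap\tau^{-1}(t)$. For small $t>0$ it misses
$\partial W$, and it meets $W$ by Theorem \ref{df}. Hence $X_t\subset W$. The
restriction of $G$ to $X_t$ is compatible, so it belongs to $[g_t]$, and its
scalar curvature $s_G$ is positive. \qedhere
\end{enumerate}
\end{proof}

\end{document}
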